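\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newenvironment{zlist}{\begin{enumerate}[label={\rm(\arabic*)}]}{\end{enumerate}}
\newenvironment{blist}{\begin{enumerate}[label={\rm(\alph*)}]}{\end{enumerate}}
\newenvironment{rlist}{\begin{enumerate}[label={\rm(\roman*)}]}{\end{enumerate}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{thm}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
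\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\diamond}
\newcommand{\R}{{\rm Rat}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ab}{{\rm Ab}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\tp}{{\rm tp}}

\begin{document}

\title{On Coreflective Pairings of Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pairing between a monad $\bT$ and a comonad $\bG$ turns $\bG$-comodules into
$\bT$-modules. Mesablishvili and Wisbauer proved that the comodules form a
coreflective subcategory of the modules if the pairing is rational, $T$ has a
right adjoint and $G$ preserves equalisers.

For rational pairings on a locally presentable category we remove the
condition on $G$ and allow any accessible monad: the comodules are coreflective
if and only if they are closed under colimits. We then determine how far this
criterion extends. For rational pairings with arbitrary monads it is equivalent
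to Vop\v{e}nka's principle. If rationality is weakened to fullness, it is
equivalent to the weak Vop\v{e}nka principle for monads with a right adjoint,
equivalent to Vop\v{e}nka's principle for accessible monads, and false for
arbitrary monads. Over every non-semisimple algebra there is a rational pairing
whose rational functor requires arbitrarily long transfinite iteration to reach
the coreflection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a field, the comodules of a coalgebra $C$ may be regarded as modules over
the dual algebra $C^*$, and each $C^*$-module contains a largest submodule of
this kind. Thus comodules are coreflective among modules. We ask what is needed
for this conclusion when the algebra and the coalgebra are replaced by a monad
and a comonad. Two known cases lead to the question.

\begin{thm}{\bf Rational modules for corings.}
Let $C$ be a coring over a ring $A$, with right dual ring $C^*$, and suppose
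that the canonical maps $C\ot_AY\to\Hom_A(C^*,Y)$ are injective for all left
$A$-modules $Y$. In a left $C^*$-module $Y$, the elements whose orbit maps lie
in $C\ot_AY$ form a comodule $\R(Y)$, the coreflection of $Y$
(see \cite[Sections 19 and 20]{BW}). The proof uses flatness of $C_A$, which in
this case follows from the injectivity assumption.
\end{thm}

\begin{thm}\label{known}{\bf Rational modules for monads.}
Mesablishvili and Wisbauer \cite{MW} introduced pairings
$\pp=(\bT,\bG,\sigma)$ between a monad and a comonad on a category $\A$. Each
of them induces a functor $\Phi:\A^G\to\A_T$ from comodules to modules. Their
main result \cite[Theorem 4.8]{MW}, for $\A$ with pullbacks and equalisers,
assumes that
\begin{rlist}
\item $\pp$ is rational,
\item $T$ has a right adjoint, and
\item $G$ preserves equalisers.
\end{rlist}
It states that $\Phi$ identifies the comodules with the rational modules, that
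these are coreflective, and that the coreflection is the \emph{rational
functor} $\R$, defined by a single pullback. Condition (iii) takes the place of
flatness, but it is no longer automatic.
\end{thm}

\begin{thm}\label{table}{\bf Coreflective pairings.}
Call $\pp$ \emph{full} if $\Phi$ is full, and \emph{coreflective} if, in
addition, $\Phi$ has a right adjoint. Rational pairings are full. Since left
adjoints preserve colimits, the strongest possible form of the coreflectivity
assertion in \ref{known} is:
\begin{itemize}
\item[$(*)$] \emph{if $\pp$ is full and $\Phi$ preserves colimits, then $\pp$
is coreflective.}
\end{itemize}
Our main result, Theorem \ref{main}, proves $(*)$ for every rational pairing
with an accessible monad on a locally presentable category. Nothing is assumed
about $G$, not even accessibility. Theorem \ref{complete} shows that this is
sharp by giving the status of $(*)$ on locally presentable categories in each
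of the following cases.
\begin{center}
\medskip
\begin{tabular}{l|c|c|c}
 & $T$ has a right adjoint & $T$ accessible & $T$ arbitrary\\ \hline
$\pp$ rational & true & true & equivalent to VP\\
$\pp$ full & equivalent to WVP & equivalent to VP & false
\end{tabular}
\medskip
\end{center}
Here VP is Vop\v{e}nka's principle and WVP is its weak form (see \ref{VP}). In
the first column, preservation of colimits is automatic.
\end{thm}

Section 2 collects the notation and the results quoted from the literature.

In Section 3 we identify comodules with rational modules without using (ii) or
(iii). On categories with intersections we characterise the rational pairings
with monic coreflections; they include all those satisfying (ii). For complete
well-powered categories, coreflectivity under (i) and (ii) can also be deduced
from \cite[Theorem 3.12]{MW} and the dual of a theorem of Ad\'amek \cite{Ad}.
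Related results retain a form of (iii). Hofmann, Neves and Nora
\cite[Theorem 4.11]{HNN} construct coreflections of coalgebras as unions for a
taut natural transformation, and Ahuja, Banerjee, Kour and Ray
\cite[Section 8]{ABKR} treat diagrams of rational pairings between exact
functors.

The main theorem is proved in Section 4. In its setting a coreflection need not
be a submodule (see \ref{divisible}), and $\A^G$ need not have a generating set
if VP fails (see \ref{nogen}). So neither unions nor the special adjoint
functor theorem can be used. Instead we bound the size of certain comodules by
counting types, as one does with positive existential types in model theory.

Section 5 shows what is lost together with (iii). The functor $\R$ may have to
be iterated arbitrarily often (Theorem \ref{length}), and coreflectivity can
fail on a complete and cocomplete abelian category (see \ref{abelian}).

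The table is completed in Section 6. That VP suffices for accessible monads is
a case of \cite[Theorem 6.28]{AR}. The use of large rigid classes and chains of
graphs to defeat adjoint functor theorems goes back to Ad\'amek, Rosick\'y and
Trnkov\'a (see \cite{ART} and \cite[Chapter 6]{AR}). The additional difficulty
here is that the subcategory has to be comonadic over $\A$.

In Section 7 the exactness hypotheses are removed from the result of \cite{MW}
on entwined modules.

\section{Preliminaries}

We work in G\"odel--Bernays set theory with global choice. Categories are
locally small, and limits and colimits are small unless stated otherwise.

\begin{thm}\label{pairings}{\bf Pairings.}
Let $\bT=(T,m,e)$ be a monad and $\bG=(G,\delta,\ve)$ a comonad on $\A$.
Morphisms of $\bT$-modules are called \emph{linear}, and morphisms of
$\bG$-comodules \emph{colinear}. Given a natural transformation
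$\sigma:TG\to1$, put $\beta(f)=\sigma_b\cdot Tf$ for $f:a\to Gb$, so that
\begin{equation}\label{nat}
\beta(Gg\cdot f\cdot x)=g\cdot\beta(f)\cdot Tx .
\end{equation}
The triple $\pp=(\bT,\bG,\sigma)$ is a \emph{pairing} if, for all such $f$,
\begin{equation}\label{ax}
\beta(f)\cdot e_a=\ve_b\cdot f,\qquad
\beta(\beta(\delta_b\cdot f))=\beta(f)\cdot m_a .
\end{equation}
It is \emph{rational} if all the maps $\beta:\A(a,Gb)\to\A(Ta,b)$ are
injective. By \eqref{ax}, this is the case whenever all $\ve_b$ are monic.

The functor $\Phi$ gives a comodule $(X,\theta_X)$ the action
$h_X=\beta(\theta_X)$; we usually omit $\Phi$ from the notation. If $\pp$ is
rational, then $\Phi$ is full and $G$ preserves monomorphisms \cite[3.7]{MW}.

Every functor $\A^G\to\A_T$ commuting with the forgetful functors comes from a
pairing. Indeed, put $\sigma_b=\ve_b\cdot h_{Gb}$. A coaction $\theta_X$ is
colinear, hence linear, and so
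$\sigma_X\cdot T\theta_X=\ve_X\cdot\theta_X\cdot h_X=h_X$. Equations \eqref{ax}
then follow from the module axioms for $Gb$.

Colimits in $\A^G$ are formed in $\A$. Hence, for cocomplete $\A$, the functor
$\Phi$ preserves a colimit cone $(c_j:X_j\to X)$ if and only if
\begin{itemize}
\item[(L)] a morphism $f$ in $\A$ from $X$ to a module is linear whenever all
$f\cdot c_j$ are linear.
\end{itemize}
A family of colinear morphisms $c_j$ satisfies (L) if the $Tc_j$ are jointly
epic.
\end{thm}

\begin{thm}\label{admissible}{\bf Admissible morphisms.}
Fix a module $(a,h)$. Call $w:y\to Ga$ \emph{admissible} if
$\beta(w)=h\cdot T(\ve_a\cdot w)$, that is, if $Tw$ equalises $\sigma_a$ and
$h\cdot T\ve_a$. If $w$ is admissible, so is every $w\cdot x$. Conversely, if
all $w\cdot x_j$ are admissible and the $Tx_j$ are jointly epic, then $w$ is
admissible.

For a comodule $X$ and any $f:X\to a$, let $\tilde f=Gf\cdot\theta_X$ be the
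unique colinear morphism $X\to Ga$ with $\ve_a\cdot\tilde f=f$. Since
$\beta(\tilde f)=f\cdot h_X$, the morphism $f$ is linear if and only if
$\tilde f$ is admissible.
\end{thm}

\begin{thm}\label{covers}{\bf Covers.}
We say that $\A$ \emph{has intersections} if every class of subobjects of an
object has a wide pullback. Complete well-powered categories have
intersections. A possibly large family $(c_j:x_j\to x)$ is a \emph{cover} if it
factors through no proper subobject of $x$.

Let $\A$ have pullbacks, equalisers and intersections. Taking equalisers, one
sees that covers are jointly epic. Taking a pullback, one sees that $f:x\to y$
factors through a given subobject of $y$ whenever all $f\cdot c_j$ do. Taking
an intersection, one factors any family with a common codomain as a cover
followed by a monomorphism.
\end{thm}

\begin{thm}\label{lp}{\bf Locally presentable categories.}
A functor between locally presentable categories is \emph{accessible} if it
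preserves $\lambda$-directed colimits for some regular cardinal $\lambda$. We
use the following facts from \cite[Chapters 1 and 2]{AR}. A locally presentable
category is complete, cocomplete, well-powered and co-well-powered, and it
embeds fully into the category of graphs (sets with a binary relation). Its
slices are locally presentable, and so are the categories of algebras for
accessible endofunctors and of modules for accessible monads on it. A locally
$\lambda$-presentable category embeds fully, by the hom-functors, into the
presheaves on its $\lambda$-presentable objects.
\end{thm}

\begin{thm}\label{VP}{\bf Vop\v{e}nka's principles.}
A class of objects is \emph{rigid} if the only morphisms between its members
are identities. VP states that there is no rigid proper class of graphs. WVP
states that there are no graphs $W_\alpha$, $\alpha\in\Ord$, with exactly one
morphism $W_\nu\to W_\alpha$ for $\nu\ge\alpha$ and none for $\nu<\alpha$.
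VP implies WVP \cite{ART}. Both are large cardinal axioms, and Wilson showed
that WVP is strictly weaker and is equivalent to ``$\Ord$ is Woodin''
\cite{W1,W2}. We need the following results.
\begin{zlist}
\item Under VP, every full subcategory of a locally presentable category has a
small dense subcategory \cite[Theorem 6.6]{AR}.
\item Under WVP, every full limit-closed subcategory of a locally presentable
category is reflective \cite[Theorem 6.22]{AR}.
\item There is a functor $P$ from graphs to abelian groups which induces
isomorphisms $\Z[\Hom(X,Y)]\simeq\Hom(PX,PY)$, where $\Z[-]$ denotes the free
abelian group (Prze\'zdziecki \cite{P}).
\end{zlist}
\end{thm}

\section{Rational functors}

In this section $\pp$ is a rational pairing on $\A$. A module $(a,h)$ is called
\emph{rational} if $h=\beta(\theta)$ for some morphism $\theta:a\to Ga$. Under
the hypotheses of \ref{known} this agrees with the original notion, by
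\cite[Proposition 4.7]{MW}.

\begin{proposition}\label{identify}
The functor $\Phi$ is an isomorphism from $\A^G$ onto the full subcategory of
rational modules.
\end{proposition}

\begin{proof}
As $\Phi$ is full and faithful and $\theta$ is unique, it suffices to show that
$\theta$ is a coaction. By \eqref{ax}, $\ve_a\cdot\theta=h\cdot e_a=1$. By
\eqref{nat} and \eqref{ax},
$$\beta(\beta(G\theta\cdot\theta))=\beta(\theta\cdot h)=h\cdot Th
=h\cdot m_a=\beta(\beta(\delta_a\cdot\theta)),$$
and so $G\theta\cdot\theta=\delta_a\cdot\theta$.
\end{proof}

\begin{theorem}\label{monic}
Let $\A$ have pullbacks, equalisers and intersections. For a rational pairing
$\pp$ on $\A$, the following are equivalent:
\begin{blist}
\item every module has a monic coreflection into the rational modules;
\item every family of colinear morphisms which is a cover in $\A$ satisfies
{\rm(L)}.
\end{blist}
These conditions hold whenever $T$ has a right adjoint.
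\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) Let $(c_j:X_j\to X)$ be such a cover, and let $f:X\to a$
have all $f\cdot c_j$ linear. These composites factor colinearly through the
coreflection $p:R\to a$. By \ref{covers}, $f=p\cdot g$ for some $g$. All
$g\cdot c_j$ are colinear and the $c_j$ are jointly epic, so $g$ is colinear
and $f$ is linear.

(b)$\Rightarrow$(a) Fix a module $(a,h)$, and let $f_j:X_j\to a$ run through
all linear morphisms from comodules. Write $\tilde f_j=n\cdot c_j$ with a cover
$(c_j:X_j\to R)$ and a monomorphism $n:R\to Ga$. Then $Gn$ is monic and
$$\delta_a\cdot n\cdot c_j=Gn\cdot Gc_j\cdot\theta_{X_j}.$$
By \ref{covers} there is $\theta:R\to GR$ with $Gn\cdot\theta=\delta_a\cdot n$,
and hence $\theta\cdot c_j=Gc_j\cdot\theta_{X_j}$. Since the $c_j$ are jointly
epic, $\theta$ is a coaction; it makes $n$ and the $c_j$ colinear.

Put $p=\ve_a\cdot n$. Then $p\cdot c_j=f_j$, so $p$ is linear by (b), and
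$n=\tilde p$ is admissible. If $p\cdot x=p\cdot y$, then
$$\beta(n\cdot x)=h\cdot T(p\cdot x)=h\cdot T(p\cdot y)=\beta(n\cdot y),$$
whence $x=y$. Thus $p$ is monic, and it is a coreflection because all $f_j$
factor through it.

Finally, left adjoints preserve jointly epic families, so (b) holds if $T$ has
a right adjoint.
\end{proof}

\begin{thm}\label{iterate}{\bf Iterating the rational functor.}
Let $\A$ have pullbacks and let $T$ have a right adjoint $T^\di$. Then $\sigma$
corresponds to a componentwise monic comonad morphism $t:G\to T^\di$, and an
action on $a$ corresponds to a morphism $\vartheta:a\to T^\di a$. The rational
functor of \cite[Section 4]{MW} assigns to $a$ the submodule $\R(a)$ obtained by
pulling back $t_a$ along $\vartheta$. The inclusion $\R(a)\to a$ is natural,
and it is invertible exactly when $a$ is rational.

Following the usual transfinite procedure (see \cite{K}), put $\R^0(a)=a$ and
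$\R^{\alpha+1}(a)=\R(\R^\alpha(a))$, and take intersections at limit ordinals
as long as they exist. By induction, a linear morphism from a rational module
to $a$ factors through each $\R^\alpha(a)$. So if
$\R^{\alpha+1}(a)=\R^\alpha(a)$, this submodule is the coreflection of $a$. We
call the least such $\alpha$ the \emph{length} of $a$. If $\A$ is complete and
well-powered, every module has a length. Under the hypotheses of \ref{known},
all lengths are at most $1$.
\end{thm}

\section{Pairings with accessible monads}

Rationality allows us to divide a comodule by relations which are given by an
arbitrary module.

\begin{lemma}\label{coeq}
Let $\pp$ be rational, let $X$ be a comodule, and let $u,v:D\to X$ be linear
morphisms from a module $(D,h_D)$. If $q:X\to Y$ is their coequaliser in $\A$,
then $Y$ has a coaction for which $q$ is colinear.
\end{lemma}

\begin{proof}
By \eqref{nat},
$\beta(Gq\cdot\theta_X\cdot u)=q\cdot h_X\cdot Tu=q\cdot u\cdot h_D$, and
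likewise for $v$. Hence $Gq\cdot\theta_X$ coequalises $u$ and $v$, and equals
$\theta\cdot q$ for some $\theta:Y\to GY$. The comodule axioms for $\theta$
follow from those for $\theta_X$ because $q$ is epic.
\end{proof}

\begin{thm}\label{setting}{\bf Comodules over a module.}
Until Theorem \ref{main}, assume that $\A$ is locally presentable, $\pp$ is
rational, $T$ is accessible and $\Phi$ preserves colimits. Fix a module $a$ and
let $\C$ be the comma category $\Phi/a$. Its objects are the pairs $(X,f)$
consisting of a comodule $X$ and a linear morphism $f:X\to a$. Since $\Phi$
preserves colimits, $\C$ is cocomplete, with colimits formed in $\A$.

A morphism of $\C$ is called a \emph{quotient} if it is epic in $\A$. An object
of $\C$ is \emph{reduced} if every quotient out of it is invertible.
\end{thm}

\begin{lemma}\label{reduce}
Every object of $\C$ has a morphism to a reduced object.
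\end{lemma}

\begin{proof}
The structure on the codomain of a quotient of $(X,f)$ is determined by the
underlying epimorphism. As $\A$ is co-well-powered, these quotients have a set
of representatives. Let $p:X\to X'$ be their wide pushout, which is again a
quotient. If $q$ is a quotient of $X'$, then $q\cdot p$ is one of $X$, so
$s\cdot q\cdot p=p$ for some $s$. Thus $s\cdot q=1$, and the epimorphism $q$ is
invertible.
\end{proof}

\begin{thm}{\bf Types.}
Regard the cofree comodule $Ga$ as a module and put $\E=\A_T/Ga$. Since $\Phi$
is full, $(X,f)\mapsto(X,\tilde f)$ is a full and faithful functor $\C\to\E$.
Choose a regular cardinal $\lambda$ such that $\E$ is locally
$\lambda$-presentable and $T$ preserves $\lambda$-directed colimits. The
forgetful functor $\E\to\A$ then preserves these colimits too. Let $\E_\lambda$
be a small full subcategory representing the $\lambda$-presentable objects of
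$\E$.

Let $u:D\to X$ be a morphism of $\E$ with $D\in\E_\lambda$. Its \emph{type}
$\tp(u)$ is the set of morphisms $D\to D'$ in $\E_\lambda$ through which $u$
factors in $\E$.
\end{thm}

\begin{proposition}\label{types}
Let $(X,f)$ be reduced and $D\in\E_\lambda$. Two morphisms
$u,v:D\to(X,\tilde f)$ of $\E$ with the same type are equal.
\end{proposition}

\begin{proof}
Form the pushout $Y$ of $u$ and $v$ in $\A$, with injections $k_1,k_2:X\to Y$
satisfying $k_1\cdot u=k_2\cdot v$. It is the coequaliser in $\A$ of two linear
morphisms from $D$ to the comodule $X+X$. By Lemma \ref{coeq}, $Y$ is a comodule
and $k_1,k_2$ are colinear. Since $\tilde f\cdot u=\tilde f\cdot v$, there is
$w:Y\to Ga$ with $w\cdot k_1=w\cdot k_2=\tilde f$. It is colinear because $k_1$
and $k_2$ are jointly epic.

We claim that $w$ is admissible. Write $(X,\tilde f)$ as a $\lambda$-directed
colimit in $\E$, with injections $c_j:D_j\to X$ and $D_j\in\E_\lambda$. After
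passing to a cofinal set of indices, there are compatible morphisms
$u_j:D\to D_j$ in $\E$ with $c_j\cdot u_j=u$. Let $Y_j$ be the pushout in $\A$
of $u_j$ and $v$. Then $Y$ is the $\lambda$-directed colimit of the $Y_j$, and
the restriction $w_j:Y_j\to Ga$ of $w$ has the components $\tilde f\cdot c_j$
on $D_j$ and $\tilde f$ on $X$.

Now $u_j\in\tp(u)=\tp(v)$, so $v=v_j\cdot u_j$ for some $v_j:D_j\to X$ in $\E$.
The morphisms $v_j$ and $1_X$ induce $r_j:Y_j\to X$. Both $v_j$ and $c_j$ are
morphisms over $Ga$, so $\tilde f\cdot v_j=\tilde f\cdot c_j$, and therefore
$$w_j=\tilde f\cdot r_j .$$
Thus every $w_j$ is admissible. Since $T$ preserves the colimit of the $Y_j$,
the claim follows from \ref{admissible}.

Consequently $g=\ve_a\cdot w$ is linear, and $k_1,k_2$ are morphisms
$(X,f)\to(Y,g)$ in $\C$. Let $z$ be their coequaliser in $\C$, and put
$q=z\cdot k_1=z\cdot k_2$. In $\A$, the morphism $z$ is epic and $k_1,k_2$ are
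jointly epic. So $q$ is a quotient of $(X,f)$, and hence invertible. But
$q\cdot u=z\cdot k_1\cdot u=z\cdot k_2\cdot v=q\cdot v$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\pp=(\bT,\bG,\sigma)$ be a rational pairing on a locally presentable
category $\A$, with $T$ accessible. Then $\Phi$ identifies $\A^G$ with the
category of rational modules, and the following are equivalent:
\begin{blist}
\item the rational modules are coreflective in $\A_T$;
\item the rational modules are closed under colimits in $\A_T$;
\item $\Phi$ preserves colimits.
\end{blist}
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{identify}. As $\A_T$ is cocomplete,
(a)$\Rightarrow$(b)$\Rightarrow$(c) is clear. Assume (c) and fix a module $a$.
Let $\mu$ be the number of morphisms of $\E_\lambda$. If $(X,f)$ is reduced,
Proposition \ref{types} gives
$$|\E(D,(X,\tilde f))|\le2^\mu\quad\text{for all }D\in\E_\lambda .$$
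Up to isomorphism there is only a set of presheaves on $\E_\lambda$ with values
of this size. Since $\C$ embeds fully into these presheaves, the reduced
objects have a set of representatives. By Lemma \ref{reduce} this set is weakly
terminal in $\C$. A cocomplete category with a weakly terminal set has a
terminal object (dual of \cite[Theorem V.6.1]{M}), and a terminal object of
$\C$ is a coreflection of $a$.
\end{proof}

\begin{thm}\label{divisible}{\bf Example.}
For an abelian group $a$, let $Ga$ be its largest divisible subgroup and $La$
its torsion subgroup. Let $T=1\oplus L$ be the monad whose multiplication
vanishes on $LL$. It preserves directed colimits, and its modules are the pairs
$(a,d:La\to a)$ with $d\cdot Ld=0$. Giving each divisible group the structure
$d=0$ defines a rational pairing. The functor $L$ preserves direct sums, and
cokernel maps of homomorphisms between divisible groups split. So $\Phi$
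preserves colimits by (L), and Theorem \ref{main} applies.

Conditions (ii) and (iii) of \ref{known} both fail here. The module $(\Q/\Z)^2$
with $d(x,y)=(0,x)$ is not rational, although the rational module $\Q^2$ maps
linearly onto it. Its coreflection is therefore surjective and not injective.
\end{thm}

\section{Trivial extensions}

\begin{thm}\label{trivial}{\bf Pairings defined by subfunctors.}
Let $\A$ be an additive category with kernels, let $L\dashv K$ be adjoint
endofunctors of $\A$, and let $F$ be a subfunctor of $K$. All three functors
are additive. The functor $1\oplus K$ is a comonad. Its counit is the
projection, and its comultiplication into $1\oplus K\oplus K\oplus KK$ is the
identity on $1$ and the diagonal into $K\oplus K$ on $K$. It is right adjoint
to a monad $T=1\oplus L$, and $G=1\oplus F$ is a subcomonad of it. This yields a
rational pairing by \cite[Propositions 3.14 and 3.16]{MW}.

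A $\bT$-module is a pair $(a,d:a\to Ka)$ with $Kd\cdot d=0$. It is rational if
and only if $d$ factors through $Fa$, and
$$\R(a,d)=d^{-1}(Fa).$$
\end{thm}

\begin{theorem}\label{length}
Let $A$ be an algebra over a field $k$. Consider the rational pairings on the
category of left $A$-modules whose monad has a right adjoint.
\begin{zlist}
\item If $A$ is semisimple, then $\R$ is idempotent for all of them.
\item If $A$ is not semisimple, then for one of them every ordinal is the
length of some module.
\end{zlist}
\end{theorem}

\begin{proof}
(1) As a subfunctor of $T^\di$, the functor $G$ is additive. All exact
sequences split, so $G$ is exact and \cite[Theorem 4.8]{MW} applies.

(2) Choose a maximal left ideal $I$ containing the left socle of $A$. It is not
a direct summand of $A$. Put $S=A/I$, and choose a non-zero $k$-linear map
$\chi:S\to k$. Let $F_0X\subseteq\Hom_A(I,X)$ consist of the maps which extend
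to $A$. Apply \ref{trivial} to
$$LX=I\ot_kX,\qquad KX=\Hom_k(A,\Hom_A(I,X)),\qquad FX=\Hom_k(A,F_0X).$$
A $\bT$-module structure on $X$ amounts to a $k$-linear map
$d_0:X\to\Hom_A(I,X)$ vanishing on all elements $d_0(x)(i)$, and
$$\R(X)=\{x\in X\mid d_0(Ax)\subseteq F_0X\}.$$

Let $\pi$ be an endomorphism of a vector space $V$. The pushout of
$I\ot V\subseteq A\ot V$ along $1\ot\pi$ gives an exact sequence
$$0\longrightarrow I\ot V\stackrel{j}\longrightarrow X
\stackrel{p}\longrightarrow S\ot V\longrightarrow0 .$$
For $v\in V$ put $j_v(i)=j(i\ot v)$, and define $d_0(x)=j_{(\chi\ot1)p(x)}$.
This makes $X$ a $\bT$-module. For a subspace $U\subseteq V$, the
$\bT$-submodule $X_U=p^{-1}(S\ot U)$ is the pushout of $I\ot U\subseteq A\ot U$
along $1\ot\pi:I\ot U\to I\ot V$.

We have $j_v\in F_0X_U$ if and only if $v\in\pi U$. Indeed, if $v=\pi u$ with
$u\in U$, then $y\mapsto y\ot u$ extends $j_v$ to $A$. If $v\notin\pi U$,
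choose a functional $\varphi$ on $V$ with $\varphi(\pi U)=0$ and
$\varphi(v)=1$. The maps $1\ot\varphi$ on $I\ot V$ and $0$ on $A\ot U$ define a
left inverse $X_U\to I$ of $j_v$. An extension of $j_v$ would thus split
$I\subseteq A$.

Since $S$ is simple, $\chi(As)=0$ implies $s=0$. Hence $z\in S\ot V$ satisfies
$(\chi\ot1)(Az)\subseteq\pi U$ if and only if $z\in S\ot\pi U$. It follows that
$$\R(X_U)=X_{U\cap\pi U}.$$

Given an ordinal $\xi$, we imitate Walker's construction of $p$-groups of
prescribed length \cite{Wa}. Let $V$ have as a basis the non-empty finite
sequences of ordinals $\nu_1>\dots>\nu_n$ below $\xi$. Let $\pi$ delete the
last entry if $n>1$, and let it vanish if $n=1$. Denote by $V_\alpha$ the span
of the sequences with $\nu_n\ge\alpha$. Then $\pi V_\alpha=V_{\alpha+1}$, and
$V_\alpha=\bigcap_{\gamma<\alpha}V_\gamma$ for limit ordinals $\alpha$. So
$\R^\alpha(X)=X_{V_\alpha}$, and $X$ has length $\xi$.
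\end{proof}

In the absence of intersections, the coreflection itself may be missing.

\begin{thm}\label{gap}{\bf Gaps.}
A \emph{gap} in a category $\B$ consists of an object $b$, a decreasing chain
of subobjects $S_\alpha$ of $b$, and objects $C_\nu$ ($\alpha,\nu\in\Ord$), such
that
\begin{rlist}
\item every morphism $C_\nu\to b$ factors through every $S_\alpha$;
\item there is no morphism $z:Z\to b$ which factors through all $S_\alpha$ and
through which all morphisms $C_\nu\to b$ factor.
\end{rlist}
We write $\B^\to$ for the category of arrows $\pi:V\to W$ of $\B$.
\end{thm}

\begin{proposition}\label{gap-pairing}
Let $\B$ be a complete additive category in which every morphism is a cokernel
followed by a monomorphism. If $\B$ has a gap, there is a rational pairing on
$\B^\to$ which is not coreflective, although its monad has a right adjoint.
\end{proposition}

\begin{proof}
If $f:X\to b$ does not factor through all $S_\alpha$, let $\rho(f)$ be the
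least $\alpha$ for which it fails to do so. Let $rX$ be the intersection of the
subobjects $f^{-1}(S_{\rho(f)})$, taken over the set of all such $f$. For
$g:Y\to X$ and such an $f$, either $f\cdot g$ factors through all $S_\alpha$ or
$\rho(f\cdot g)\ge\rho(f)$. In both cases the restriction of $f\cdot g$ to $rY$
factors through $S_{\rho(f)}$. So $r$ is a subfunctor of the identity. By
\ref{gap}(i), $rC_\nu=C_\nu$.

Let $\pi(rV)$ denote the monic part in the factorisation of $rV\to V\to W$.
Apply \ref{trivial} to the endofunctors of $\B^\to$ given by
$$L(\pi)=(0\to V),\qquad K(\pi)=(W\to0),\qquad F(\pi)=(\pi(rV)\to0).$$
Since $KK=0$, the modules are the parallel pairs $\pi,d:V\to W$. Such a pair is
rational if and only if $d$ factors through $\pi(rV)$.

Suppose that the pair $(1_b,1_b)$ has a coreflection $(\pi,d)$, with components
$v:V\to b$ and $w:W\to b$. Thus $v=w\cdot\pi=w\cdot d$. The pairs
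$(1_{C_\nu},1_{C_\nu})$ are rational, so every $C_\nu\to b$ factors through
$v$. By \ref{gap}(ii), $\rho(v)$ is defined. The restriction of $w\cdot\pi$ to
$rV$ factors through $S_{\rho(v)}$. As $rV\to\pi(rV)$ is a cokernel, so does
the restriction of $w$ to $\pi(rV)$. Hence $v=w\cdot d$ factors through
$S_{\rho(v)}$, a contradiction.
\end{proof}

\begin{thm}\label{abelian}{\bf Example.}
Let $\B$ be the category of systems of vector spaces
$V'_\alpha\to V\to V''_\alpha$, $\alpha\in\Ord$, with a common middle term, in
which both maps are identities for all sufficiently large $\alpha$. Such
systems and their morphisms are determined by sets of data. The category is
abelian, complete and cocomplete, with componentwise limits and colimits.

Let $b$ be the constant system on the ground field. Let $S_\alpha\subseteq b$ be
obtained by replacing $b'_\gamma$ by $0$ for $\gamma<\alpha$, and let
$C_\nu\subseteq b$ have $b''_\nu$ as its only non-zero term. A morphism to $b$
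which factors through all $S_\alpha$ vanishes on all left terms, hence on the
middle term, and hence on all sufficiently late right terms. So these data form
a gap. Thus condition (iii) cannot simply be deleted from \ref{known}, and
intersections cannot be replaced by small limits and colimits in Theorem
\ref{monic}, even for abelian categories.
\end{thm}

\section{Pairings and Vop\v{e}nka's principles}

A full pairing need not be rational: consider the identity monad and the
idempotent comonad $\Hom(\Q,-)$ on $\Ab$. We first treat full pairings whose
monad has a right adjoint.

\begin{proposition}\label{wvp-yes}
Assume WVP. Every full pairing on a locally presentable category whose monad
has a right adjoint is coreflective.
\end{proposition}

\begin{proof}
Call a linear morphism $s$ a \emph{$G$-equivalence} if $\A_T(X,s)$ is bijective
for every comodule $X$. These morphisms are stable under composition and
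pullback. The forgetful functor $\A_T\to\A$ has a right adjoint $H$ (see
\cite[3.9]{MW}). The linear morphism $t_b:Gb\to Hb$ corresponding to $\ve_b$ is
a $G$-equivalence, because fullness gives
$$\A_T(X,Gb)=\A^G(X,Gb)\simeq\A(X,b)\simeq\A_T(X,Hb).$$

Fix a module $a$. The $G$-equivalences with codomain $a$ are the objects of
$\A_T/a$ which receive exactly one morphism from each comodule over $a$. They
form a limit-closed full subcategory. By \ref{VP}(2) it is reflective, so it
has an initial object $p:Y\to a$. If $s:Y'\to Y$ is a $G$-equivalence, then, by
initiality, its sections are precisely the morphisms $p\to p\cdot s$ over $a$.
So $s$ has exactly one section. Applying this to the pullbacks of $t_b$ along
linear morphisms $Y\to Hb$, we obtain bijections
\begin{equation}\label{bij}
\A_T(Y,Gb)\to\A(Y,b),\qquad g\mapsto\ve_b\cdot g .
\end{equation}

Let $\theta:Y\to GY$ be the linear morphism with $\ve_Y\cdot\theta=1$. Both
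$G\theta\cdot\theta$ and $\delta_Y\cdot\theta$ are linear, and composing either
with $\ve_{GY}$ gives $\theta$. By \eqref{bij} they are equal, so $\theta$ is a
coaction. The given action on $Y$ is
$$h_Y=\ve_Y\cdot\theta\cdot h_Y=\ve_Y\cdot h_{GY}\cdot T\theta
=\sigma_Y\cdot T\theta .$$
Thus $Y=\Phi(Y,\theta)$, and the $G$-equivalence $p$ is a coreflection.
\end{proof}

\begin{proposition}\label{wvp-no}
If WVP fails, there is a full pairing on the module category $\Ab^\to$ which is
not coreflective, although its monad has a right adjoint.
\end{proposition}

\begin{proof}
Take graphs $W_\alpha$ as in \ref{VP}. Since VP fails too, there is a rigid
class of graphs $O_\nu$, $\nu\in\Ord$. Embed the category of pairs of graphs
fully into graphs, and apply the functor of \ref{VP}(3). Let $C_\nu$ and
$D_\alpha$ be the groups obtained from $(W_\nu,O_\nu)$ and $(W_\alpha,1)$, where
$1$ is the terminal graph. Then $\Hom(C_\nu,C_\gamma)$ is $\Z$ for
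$\nu=\gamma$ and $0$ otherwise, while $\Hom(C_\nu,D_\alpha)$ is $\Z$ for
$\nu\ge\alpha$ and $0$ otherwise. Put
$$B_\alpha=D_\alpha\oplus\bigoplus_{\gamma<\alpha}C_\gamma .$$
Each group $\Hom(C_\nu,B_\alpha)$ is infinite cyclic. It is generated by the map
$j_{\nu\alpha}$ which is the inclusion for $\nu<\alpha$, and which is induced by
the unique morphism $(W_\nu,O_\nu)\to(W_\alpha,1)$ for $\nu\ge\alpha$.

For $\alpha\le\alpha'$ define $B_{\alpha'}\to B_\alpha$ by $j_{\gamma\alpha}$
on $C_\gamma$, and by the map induced by $W_{\alpha'}\to W_\alpha$ on
$D_{\alpha'}$. These maps form an inverse system and carry $j_{\nu\alpha'}$ to
$j_{\nu\alpha}$. In particular, their kernels receive no non-zero map from any
$C_\nu$.

Let $\B\subseteq\Ab$ be the torsion class generated by the $C_\nu$, and let
$\tau$ be its radical. Being coreflective in $\Ab$, the category $\B$ is
complete. A morphism $g:X\to Y$ of $\B$ with $\tau(\ker g)=0$ is monic in $\B$.
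So, for any $g$, the factorisation through $X/\tau(\ker g)$ consists of a
cokernel and a monomorphism of $\B$. For the same reason the groups
$S_\alpha=\tau B_\alpha$ form a decreasing chain of subobjects of $b=S_0$ in
$\B$.

Condition \ref{gap}(i) is clear. Suppose that $z:Z\to b$ factors through all
$S_\alpha$ and that all $j_{\nu0}$ factor through $z$. The composites
$C_\nu\to Z\to S_\alpha$ must then be the $j_{\nu\alpha}$. Hence
$\bigoplus_{\nu<\alpha}C_\nu$ embeds into $Z$ for every $\alpha$. This is
impossible since all $C_\nu\ne0$, and so we have a gap.

Let $\bG'$ be the comonad on $\B^\to$ given by Proposition \ref{gap-pairing}.
Composing with the coreflection $\tau:\Ab^\to\to\B^\to$ gives a comonad
$G=G'\tau$ on $\Ab^\to$. A $\bG$-comodule $X$ is a retract of $GX$ and so lies
in $\B^\to$. Therefore $\bG$ and $\bG'$ have the same comodules. Define $T$ on
$\Ab^\to$ by the formula in Proposition \ref{gap-pairing}, so that its modules
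are the parallel pairs in $\Ab$. The comodules embed fully into the parallel
pairs in $\B$, and hence into those in $\Ab$. By \ref{pairings}, this embedding
comes from a full pairing. The module $(1_b,1_b)$ still has no coreflection.
\end{proof}

\begin{proposition}\label{vp-yes}
Assume VP. Then $(*)$ holds on locally presentable categories if $T$ is
accessible or $\pp$ is rational.
\end{proposition}

\begin{proof}
In both cases $\A^G$ embeds fully into a locally presentable category. For
accessible $T$ we take $\A_T$. For rational $\pp$, choose a generating set
$\Gamma$ of $\A$ and consider the accessible functor
$$Na=\coprod_{s\in\Gamma}\ \coprod_{x:s\to a}Ts .$$
A comodule $X$ is an $N$-algebra by means of the morphisms
$\beta(\theta_X\cdot x):Ts\to X$. By \eqref{nat}, $f:X\to Y$ respects these
structures if and only if
$\beta(Gf\cdot\theta_X\cdot x)=\beta(\theta_Y\cdot f\cdot x)$ for all $x$. This
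means that $f$ is colinear.

By \ref{VP}(1), $\A^G$ has a generating set. It is cocomplete, and it is
co-well-powered because its forgetful functor, a left adjoint, preserves
epimorphisms. Now apply the dual of the special adjoint functor theorem
\cite[V.8]{M}.
\end{proof}

The three remaining counterexamples are built on a single category.

\begin{thm}\label{families}{\bf A category of families.}
Consider sets with two binary relations $E$ and $\#$, and maps preserving both.
Let $\D$ be the full subcategory of those structures which are terminal or in
which $\#$ is irreflexive. Write $\top$ for the terminal and $\emptyset$ for
the empty structure. There is no morphism from $\top$ to a non-terminal object
of $\D$.

Let $\A$ be the category of families $(X_i)_{i\in I}$ of objects of $\D$. A
morphism consists of a map $f$ of index sets and morphisms $X_i\to Y_{f(i)}$.
The $X_i$ are called the \emph{members}, and objects of $\D$ are regarded as
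families with one member. The category $\A$ is locally finitely presentable. It
consists of the two-sorted structures with a map $p$ from points to indices
which satisfy the Horn axioms
\begin{gather*}
xEy\Rightarrow px=py,\qquad x\#y\Rightarrow px=py,\\
x\#x\Rightarrow xEx,\qquad (x\#x\wedge px=py)\Rightarrow x=y .
\end{gather*}
The index set of a colimit in $\A$ is the colimit of the index sets. Each of
its members is the colimit in $\D$ of the connected diagram formed by the
members which map to it.

Below, $C_\nu$ ($\nu\in\Ord$) will be pairwise non-isomorphic objects of $\D$
in which $\#$ is the relation $\ne$. A morphism from $C_\nu$ to a non-terminal
object $Y$ is injective. So for fixed $Y$ these morphisms, for all $\nu$
together, form a set.
\end{thm}

\begin{thm}\label{monads}{\bf Two monads.}
Suppose that some objects of $\D$ are \emph{marked}. We require that the
codomain of any morphism from a marked object is marked, that $\top$ is marked,
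and that $\emptyset$ and the $C_\nu$ are not. A \emph{$T_0$-module} is a family
together with a map $h$ from the indices of its marked members to the set of
all its indices. Morphisms have to commute with $h$. The free module $T_0X$ is
obtained by adjoining to $X$ one empty member for each marked member.

For the second monad, let only the terminal objects be marked, and let $C_\nu$
be the cardinal $\aleph_\nu$ with $E$ empty. A \emph{$T_1$-module} is a
$T_0$-module together with a point $\omega(x)\in Y$ for each non-terminal
member $Y$ and each morphism $x:C_\nu\to Y$. Those components $f$ of a morphism
which join non-terminal members have to satisfy
$f(\omega(x))=\omega(f\cdot x)$. The free module $T_1X$ is obtained from $T_0X$
by adjoining to each non-terminal member one isolated point for each $x$. No
new morphisms from the $C_\nu$ arise in this way.

In both cases a module structure on $X$ is the same as a retraction of the
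inclusion $X\to T_nX$, and morphisms are the maps commuting with the
retractions. Thus the forgetful functors create split coequalisers, and they
are monadic by Beck's theorem \cite[VI.7]{M}.
\end{thm}

\begin{lemma}\label{obstruction}
Let $\pp$ be a pairing with monad $T_0$ or $T_1$ such that $h(i)=i$ for all
marked members of all comodules. Suppose that each $C_\nu$ is a comodule, and
that no unmarked member of a comodule receives colinear morphisms from two
different $C_\nu$. Then $\Phi$ has no right adjoint.
\end{lemma}

\begin{proof}
Let $a$ be the family $(\top,\emptyset)$, with $h$ sending the first index to
the second. Any morphism to $a$ sends marked members to $\top$, whose index is
not fixed by $h$. So a comodule with a linear morphism to $a$ has no marked
member. On the other hand, each $C_\nu\to\top$ is a linear morphism to $a$. A
coreflection of $a$ would thus have only unmarked members and receive colinear
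morphisms from all $C_\nu$. Its members could not form a set.
\end{proof}

\begin{proposition}\label{rat-no}
If VP fails, then $(*)$ fails for some rational pairing on the category $\A$ of
\ref{families}.
\end{proposition}

\begin{proof}
Choose the $C_\nu$ so that the graphs $(C_\nu,E)$ form a rigid class. Mark the
objects of $\D$ which have no morphism to any $C_\nu$, and take $T=T_0$. Let
$GX$ be the smallest subobject of $X$ through which all morphisms $C_\nu\to X$
factor. By \ref{covers}, this defines an idempotent comonad with monic counit.
Its comodules are the objects covered by the $C_\nu$. Putting $h(i)=i$ on these
objects yields a rational pairing.

Let $Y$ be an unmarked member of a comodule, so that there is a morphism
$Y\to C_\nu$ for some $\nu$. The morphisms $C_\gamma\to Y$ are jointly epic,
and there is at least one, since otherwise $Y$ could be deleted. By rigidity,
all composites $C_\gamma\to Y\to C_\nu$ are identities. Hence $\gamma=\nu$, and
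both $\nu$ and the morphism $Y\to C_\nu$ are unique. In particular, Lemma
\ref{obstruction} applies.

By this uniqueness, a connected diagram of unmarked members of comodules has a
cocone to a single $C_\nu$, so its colimit is unmarked. Thus every marked member
of a colimit of comodules receives a marked member of the diagram under the
colimit cone. Linearity of a morphism $f$ out of a comodule means that
$h(f(i))=f(i)$ for the indices $i$ of marked members. So colimit cones satisfy
(L), and $\Phi$ preserves colimits.
\end{proof}

\begin{thm}\label{nogen}{\bf Remark.}
By the special adjoint functor theorem, the category $\A^G$ in this proof has no
generating set. The same comonad is rationally paired with the identity monad.
So, if VP fails, such categories do occur in Theorem \ref{main}.
\end{thm}

\begin{proposition}\label{full-no}
Let $\A$ be the category of \ref{families}.
\begin{zlist}
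\item If VP fails, then $(*)$ fails for some pairing on $\A$ whose monad
preserves directed colimits.
\item Without any further set-theoretic assumption, $(*)$ fails for some
pairing on $\A$.
\end{zlist}
\end{proposition}

\begin{proof}
Let only the terminal objects be marked. In (1) choose the $C_\nu$ rigid, as in
Proposition \ref{rat-no}. In (2) take $C_\nu=\aleph_\nu$, as in \ref{monads}.

Let $\mathbb L\subseteq\D$ have the objects $C_\nu$ and $\top$, and as
morphisms only the identities and the maps $C_\nu\to\top$. The inclusion into
$\A$ of the category of families in $\mathbb L$ has a right adjoint. It keeps
the terminal members, and it replaces a non-terminal member $Y$ by the family
with one copy of $C_\nu$ for each morphism $c:C_\nu\to Y$. Let $\bG$ be the
resulting comonad.

By the counit law, a coaction is given separately on each member. On a terminal
member it is unique. On a non-terminal member $Y$ it consists of an index
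$c:C_\nu\to Y$ and a morphism $s:Y\to C_\nu$ with $c\cdot s=1$. The indices of
$GGY$ are composable pairs of morphisms. The morphism $\delta_Y\cdot\theta$
selects the index $(c,1)$, while $G\theta\cdot\theta$ selects $(c,s\cdot c)$,
and both have the component $s$. So coassociativity says that $s\cdot c=1$.
Therefore a comodule is a family with a chosen isomorphism $c_Y:C_\nu\to Y$ for
each non-terminal member $Y$. A morphism is colinear if and only if its
components $f:Y\to Y'$ between non-terminal members satisfy
$f\cdot c_Y=c_{Y'}$.

In case (1) take $T=T_0$ and put $h(i)=i$. By rigidity, all morphisms between
comodules are colinear, so the pairing is full. The family $T_0X$ is the
coproduct of $X$ and of $\A(\top,X)$ copies of $\emptyset$. Since $\top$ is
finitely presentable, $T_0$ preserves directed colimits.

In case (2) take $T=T_1$, put $h(i)=i$, and define, for $x:C_\gamma\to Y$,
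$$\omega(x)=\begin{cases}x(1)&\text{if }x=c_Y,\\
x(0)&\text{otherwise.}\end{cases}$$
Colinear morphisms are linear, because their components between non-terminal
members are isomorphisms preserving $c_Y$. Conversely, let $f:Y\to Y'$ be such a
component of a linear morphism. Then
$\omega(f\cdot c_Y)=(f\cdot c_Y)(1)$, which differs from $(f\cdot c_Y)(0)$ by
injectivity. So $f\cdot c_Y=c_{Y'}$, and the pairing is full.

In both cases $\Phi$ has no right adjoint, by Lemma \ref{obstruction}. It
remains to check (L) for a colimit cone of comodules. We claim that this cone
maps some member of the diagram isomorphically onto any given member $Y$ of the
colimit. If $Y$ is not terminal, any member mapping to it will do. Let $Y$ be
terminal. If no terminal member mapped to it, then $Y$ would be the colimit of a
connected diagram isomorphic to a constant diagram with value $C_\nu$, which is
impossible. This proves the claim. As $h(i)=i$, linearity of a morphism out of a
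comodule is tested on each member separately, and (L) follows.
\end{proof}

These propositions supply the remaining entries of the table in \ref{table}.

\begin{theorem}\label{complete}
Consider pairings on locally presentable categories.
\begin{zlist}
\item Assertion $(*)$ holds for all rational pairings with an accessible monad.
\item It holds for all pairings whose monad has a right adjoint if and only if
WVP holds.
\item It holds for all pairings with an accessible monad if and only if VP
holds.
\item It holds for all rational pairings if and only if VP holds.
\item It does not hold for all pairings.
\end{zlist}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{main}. If $T$ has a right adjoint, then it is
accessible and $\Phi$ preserves colimits by (L). So (2) follows from
Propositions \ref{wvp-yes} and \ref{wvp-no}. Parts (3) and (4) follow from
Proposition \ref{vp-yes}, combined with Propositions \ref{full-no}(1) and
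\ref{rat-no} respectively. Part (5) is Proposition \ref{full-no}(2).
\end{proof}

\section{Entwinings in monoidal categories}

Let $(\V,\ot,\mathbb I)$ be a monoidal category. An entwining of an algebra $A$
with a coalgebra $C$ is \emph{representable} if $\V(-\ot C,A)\simeq\V(-,E)$ for
some object $E$. In that case $E$ is an algebra and entwined modules are
$E$-modules \cite[Propositions 6.3 and 6.4]{MW}. Theorem 6.9 of \cite{MW}
assumes one of three conditions, each of which makes $C\ot-$ preserve
equalisers. None of them is needed.

\begin{theorem}\label{entwined}
Let $\V$ have equalisers and coequalisers, and consider an entwining of $A$ with
$C$ which is represented by $E$. Assume that $A\ot-$ and $E\ot-$ have right
adjoints $\{A,-\}$ and $\{E,-\}$, and that the canonical morphism
$C\ot V\to\{E,V\}$ is monic for every $A$-module $V$.
\begin{zlist}
\item The category of entwined modules is equivalent to the category of
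rational $E$-modules.
\item If $\V$ has pullbacks and intersections, the rational $E$-modules are
coreflective among all $E$-modules, with monic coreflections.
\end{zlist}
\end{theorem}

\begin{proof}
By \cite[6.6 and 6.7]{MW}, there is a pairing on the category ${}_A\V$ of
$A$-modules whose comodules are the entwined modules. Its monad $E\ot_A-$ has a
right adjoint, and the modules for this monad are the $E$-modules. By
\cite[Proposition 6.8]{MW}, the morphism $C\ot V\to\{E,V\}$ factors through the
corresponding component of the associated comonad morphism. That component is
therefore monic, and the pairing is rational. Now (1) is Proposition
\ref{identify}. The forgetful functor ${}_A\V\to\V$ preserves monomorphisms and
creates limits, so (2) follows from Theorem \ref{monic}.
\end{proof}

\begin{thm}{\bf Example.}
Let $R=k[x_1,\dots,x_n]$ for a field $k$ and $n\ge2$, and put
$\fm=(x_1,\dots,x_n)$. The torsion-free $R$-modules form a locally presentable
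closed symmetric monoidal category under the tensor product modulo torsion.
Take $A=R$ and the coalgebra $C=R\oplus\fm$ in which $(1,0)$ is grouplike and
the elements of the second summand are primitive. As $\Hom_R(\fm,R)=R$, we have
$E=C^*=R[d]/(d^2)$. The canonical morphism is the inclusion
$V\oplus\fm V\to V\oplus V$. Thus Theorem \ref{entwined} applies, and
$\R(V,d)=d^{-1}(\fm V)$.

Let $(\Lambda^\bullet,d)$ be the Koszul complex of $x_1,\dots,x_n$, and put
$$V_j=\bigoplus_{i\le j}\fm\Lambda^i\ \oplus\ \bigoplus_{i>j}\Lambda^i,
\qquad 0\le j\le n .$$
For $i\ge1$, the differential induces an injection
$\Lambda^i/\fm\Lambda^i\to\fm\Lambda^{i-1}/\fm^2\Lambda^{i-1}$. Hence
$\R(V_j)=V_{j+1}$ for $j<n$, and $V_n$ is rational. So $V_0$ has length $n$. In
particular, $\R$ is not idempotent, and this coalgebra is not covered by
\cite[Theorems 6.9 and 6.12]{MW}.
\end{thm}

\end{document}
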